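\documentclass[a4paper,oneside,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{A Classification of Batalin--Vilkovisky Trace Maps for Graded Necklace Lie Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

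\begin{document}

\begin{abstract}
Perry and Pulmann gave sufficient conditions for a twisted trace to be a morphism from the Batalin--Vilkovisky algebra of necklaces in a quiver to functions on a representation variety. We give explicit necessary and sufficient conditions, for every quiver and both parities, allowing the trace of an arbitrary finite-dimensional Frobenius superalgebra. Apart from three exceptional families, which live on a single edge, a single loop and star-shaped quivers, every solution is assembled from theirs. This decides their expectation that the twist must be scalar on complicated quivers. We also answer their question about $\mathbb Z$-gradings.
\end{abstract}

\maketitle

\section{Introduction}

Cyclic paths in the double of a quiver $Q$ span the necklace Lie algebra \cite{BLB,Gin}, which Schedler \cite{Schedler} made into an involutive Lie bialgebra. The bracket and $\hbar$ times the cobracket combine into a Batalin--Vilkovisky (BV) operator $\Delta_\hbar$. The construction has two versions, labelled by the parity $p\in\mathbb Z_2$ of the doubled arrows. Perry and Pulmann \cite{PP} place a super vector space with an automorphism $\iota$ at each vertex, and send a necklace $A$ to the function $\varphi(A)=\str(\iota A)$ on the space of representations that intertwine $\iota$. Their main theorem \cite[Thm.~5.11]{PP} states that $\varphi$ is a BV morphism if $p=0$ and $\iota^2=-1/(2\hbar)$, or if $p=1$ and $\iota$ is the scalar $\hbar^{-1/2}$. For $p=1$ and $\iota^2=1/\hbar$ they also reduce the problem to one equation for each necklace \cite[Thm.~5.12]{PP}. They solve these equations for the quiver with one edge, and expect that only scalar $\iota$ survive on sufficiently complicated quivers \cite[Sec.~6]{PP}.

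In this paper we find all solutions, with no hypothesis on the quiver or on $\iota^2$. We do so in a larger setting. The intertwiners of $\iota$ form a superalgebra with a trace, and we replace it by any finite-dimensional Frobenius superalgebra $C$, semisimple or not. An elementary reduction brings us to connected quivers in which every arrow is represented by a non-zero space. For these, Theorem \ref{thm:main} says that $\varphi$ is a BV morphism exactly when it is one of the morphisms of \cite[Thm.~5.11]{PP}, or belongs to one of the following families:
\smallskip
\begin{center}
\begin{tabular}{lll}
\emph{quiver} & \emph{parity} & \emph{further solutions}\\
one edge joining two vertices & $p=0,1$ & explicit supertrace conditions on $C$\\
one loop & $p=0$ & all $C$ with $[C,[C,C]]=0$, for every $\hbar$\\
star with at least two edges & $p=1$ & rank one at the centre, with any normalization
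\end{tabular}
\end{center}
\smallskip
Changing the BV operator on the representation variety, while keeping its bracket, produces nothing new (Proposition \ref{prop:norepair}).

Two questions from \cite{PP} are answered as a consequence. First, on a connected quiver with at least one edge and non-zero spaces at all vertices, $\iota$ is forced to be scalar if and only if every vertex carries a loop. On other quivers, the single edge excepted, the failure comes only from summands that $\varphi$ does not see (Corollaries \ref{cor:iota} and \ref{cor:scalar}). Second, $\mathbb Z$-graded trace morphisms, left open in \cite[App.~A]{PP}, exist for every $p\in\mathbb Z$. For odd $p\neq-1$ they require a square root of $\hbar$, again with the single edge excepted (Theorem \ref{thm:Z}).

\subsection{Relationship with other works}
For one-vertex quivers, BV trace maps to matrices and queer matrices are due to Barannikov \cite{Bar}; see also \cite{GGHZ}. Ginzburg and Schedler \cite{GS} studied the BV algebra of super necklaces for general quivers. Perry \cite{Perry} extends the morphisms of \cite{PP} to symmetric monoidal categories and to a quartic variant of the necklace operations. These works construct morphisms. Our concern is to find all of them, in the setting of super vector spaces.
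\medskip

The use of Frobenius algebras here is not new. Hamilton \cite{Ham} obtains maps of noncommutative BV structures from a Frobenius algebra, using the amplitudes of its open topological field theory. On surfaces, Alekseev, Naef, Pulmann and \v Severa \cite[Eq.~(16)]{ANPS} give an identity on the algebra which makes the odd trace compatible with the Turaev cobracket. Our form $K$ in \eqref{eq:K} measures the failure of an identity of this kind, a Cardy condition. Semisimple super Cardy--Frobenius algebras were classified by Ionov \cite{Ionov}, and the idea of detecting semisimplicity by a sum over dual bases goes back to Higman \cite{Higman}. Thus Proposition \ref{prop:defect} is a quiver version of familiar computations, and the sufficiency of $K=0$ is not a new observation. However, necklaces test $K$ only on the image of the cobracket, and $K=0$ is not necessary. Our contribution is to determine exactly what these tests imply.

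\subsection{Conventions}
We work over $\mathbb C$, and $\hbar\in\mathbb C^\times$ except in the appendix. Spaces, ideals and commutators are $\mathbb Z_2$-graded, and the Koszul sign rule is in force. We put $d:=p+1$. Quivers are finite.

\subsection{Organization of the paper}
In \S\ref{sec:necklace} we recall the necklace BV algebra. In \S\ref{sec:rep} we attach a BV algebra and a trace map to a Frobenius superalgebra, and in \S\ref{sec:defect} we compute the failure of this map to be a BV morphism. The classification is proved in \S\ref{sec:class} and specialized to twisted traces in \S\ref{sec:examples}. Appendix \ref{app:Z} treats $\mathbb Z$-gradings.

\section{The Necklace Batalin--Vilkovisky Algebra}\label{sec:necklace}

A \emph{BV algebra} is a unital supercommutative algebra with an odd second-order differential operator $\Delta$ such that $\Delta^2=0$ and $\Delta(1)=0$. Its bracket is $\{G,H\}=\Delta(GH)-\Delta(G)H-(-1)^{|G|}G\Delta(H)$.

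Let $\overline Q$ be the double of $Q$. An \emph{edge} is a pair $\{a,\bar a\}$ with $a\in Q_1$, and we set $\bar{\bar a}=a$, $|a|=0$ and $|\bar a|=p$. Paths are read from left to right, $t(c)$ is the terminal vertex of an arrow $c$, and $e_i$ is the constant path at $i$. Let $\mathscr A$ be the quotient of the path algebra of $\overline Q$ by the span of commutators. It is spanned by closed paths, which can be rotated at the cost of a Koszul sign. Note that $d|A|=0$ for every path $A$.

Each occurrence of an arrow $c$ in a closed path $A$ gives a rotation $A=\pm cW$, and $\partial_cA$ denotes the sum of the resulting paths $\pm W$. A \emph{contraction} of $A$ is a choice of one occurrence of some $a\in Q_1$ and one occurrence of $\bar a$. It gives a rotation
\[
A=\varepsilon\, aP\bar aR,\qquad \varepsilon=\pm1,
\]
where $P$ and $R$ are closed, possibly constant, paths.

\begin{defn}
Let $\mathscr B=\Sym(\mathscr A[p+1])$, and write $\sigma A$ for the generator of parity $|A|+d$ given by $A$. The operator $\Delta_\hbar$ is determined by $\Delta_\hbar(1)=0$ and
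\begin{align*}
\Delta_\hbar(\sigma A)&=\hbar\sum_{\text{contractions}}\varepsilon(-1)^{|P|}\,\sigma P\cdot\sigma R,\\
\{\sigma A,\sigma A'\}&=\mathsf b(A,A')+(-1)^{|\sigma A||\sigma A'|}\mathsf b(A',A),\qquad
\mathsf b(A,A')=(-1)^{|A|}\sum_{a\in Q_1}\sigma(\partial_aA\,\partial_{\bar a}A').
\end{align*}
\end{defn}
This is the BV algebra of \cite[Prop.~3.1, Def.~3.2]{PP}, with the two orderings of each pair $a,\bar a$ collected together.

\section{Representation Varieties of Frobenius Superalgebras}\label{sec:rep}

\subsection{The BV algebra and the trace map}
\begin{defn}
A \emph{Frobenius datum} on $Q$ consists of a finite-dimensional superalgebra $C$, even orthogonal idempotents $e_i$ ($i\in Q_0$) with sum $1$, and a linear form $\tau\colon C\to\mathbb C$ of parity $d$. We require that $\tau$ vanishes on commutators and that the pairing $\tau(uv)$ is non-degenerate.
\end{defn}
For an ideal $N\subset C$ we write $N_{ij}=e_iNe_j$. The spaces $C_{ij}$ and $C_{ji}$ are dual to each other under $\tau$. In particular, \emph{$\tau$ does not vanish on any non-zero ideal of $C$ or of $C_{ii}$}.

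For each arrow $a\colon i\to j$ of $Q$, choose homogeneous bases $f_\alpha$ of $C_{ij}$ and $f^\alpha$ of $C_{ji}$ with $\tau(f_\alpha f^\beta)=\delta_\alpha^\beta$. In exponents, $\alpha$ stands for $|f_\alpha|$, so that $|f^\alpha|=\alpha+d$. Let $\tO$ be the free supercommutative algebra on coordinates $X^a_\alpha$ of parity $\alpha$ and $Y^a_\alpha$ of parity $\alpha+1$. We set
\begin{equation}\label{eq:Delta}
\tD=\sum_{a,\alpha}(-1)^\alpha\,\partial_{Y^a_\alpha}\partial_{X^a_\alpha},\qquad
M_a=\sum_\alpha X^a_\alpha\otimes f_\alpha,\qquad M_{\bar a}=\sum_\alpha Y^a_\alpha\otimes f^\alpha .
\end{equation}
Then $(\tO,\tD)$ is a BV algebra, and $M$ extends to a morphism from the path algebra to $\tO\otimes C$. We usually write $P$ in place of $M_P$. The trace, and any even bilinear form $\beta$ on $C$, are extended to $\tO\otimes C$ by
\[
\tau(r\otimes u)=(-1)^{d|r|}r\,\tau(u),\qquad \beta(r\otimes u,r'\otimes v)=(-1)^{|u||r'|}rr'\,\beta(u,v).
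\]
The extended $\tau$ still vanishes on commutators, so the following makes sense.

\begin{defn}
The \emph{trace map} is the algebra morphism $\varphi\colon\mathscr B\to\tO$ with $\varphi(\sigma A)=\tau(M_A)$.
\end{defn}

\begin{rem}\label{rem:PP}
Let $\iota=\bigoplus\iota^i$ be an endomorphism of $V=\bigoplus V_i$ of parity $d$. Let $C$ be the algebra of endomorphisms that commute with $\iota$, with the reversed product $f\cdot g=(-1)^{|f||g|}g\circ f$, and let $\tau(f)=\str(\iota\cdot f)$. If $\iota^2$ is a non-zero scalar, this is a Frobenius datum. Then $\tD$ is the operator of \cite[Prop.~4.8]{PP} written in dual bases, and $\varphi$ is the map of \cite[Def.~5.3]{PP}. For general $\iota$, the operator $\tD$ exists as soon as the pairing is non-degenerate along the edges of $Q$. Dividing $C$ by the kernel of the pairing then gives a Frobenius datum with the same $\tO$, $\tD$ and $\varphi$. So our results apply to every $\iota$ for which the question can be posed.
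\end{rem}

\subsection{Simple factors}
Let $J$ be the radical of $C$. We use the following standard facts \cite{Joz}. The ideal $J$ is graded and nilpotent, and $C/J$ is a product of simple superalgebras. A simple superalgebra $B$ is either $\End(V)$ for a super vector space $V$, or the queer algebra $q(n)=\operatorname{Mat}_n(\mathbb C)\otimes\mathbb C[\epsilon]/(\epsilon^2-1)$ with $\epsilon$ odd. The space $B/[B,B]$ is one-dimensional; it is even in the first case and odd in the second. By a \emph{simple factor} of $C$ we mean a simple direct factor. We write $1_B$ for its unit, and $e_i^B=1_Be_i$.

Define an even bilinear form on $C$ by
\[
\chi(u,v)=\str_C(T_{u,v}),\qquad T_{u,v}(g)=(-1)^{|g||v|}ugv .
\]
For $u\in C_{jj}$ and $v\in C_{ii}$ the supertrace can be taken over $C_{ji}$. Distinct direct factors of $C$ are $\chi$-orthogonal.

\begin{lem}\label{lem:structure}
\leavevmode
\begin{enumerate}[(i)]
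\item We have $\chi(v,u)=(-1)^{d+|u||v|}\chi(u,v)$, and $\chi(u,v)=0$ if $u$ or $v$ lies in $J+[C,C]$.
\item A simple factor $B$ of $C$ is of the form $\End(V)$ if $p=1$, and $q(n)$ if $p=0$. There is a constant $\hbar_B\neq0$ such that $\chi(u,v)=(-1)^d\hbar_B\,\tau(u)\tau(v)$ for all $u,v\in B$.
\item If $J_{ij}=J_{ji}=0$, then $C_{ij}$ is contained in the product of the simple factors of $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume $|u|=|v|$. Cyclicity gives $\tau(g\,T_{u,v}(g'))=(-1)^{|u|}\tau(T_{v,u}(g)\,g')$. Passing to the adjoint under a pairing of parity $d$ multiplies the supertrace by $(-1)^d$, which proves the symmetry. If $u\in J$, then $T_{u,v}$ is nilpotent. If $u$ is a commutator, then so is $T_{u,v}$, because left and right multiplications supercommute.

(ii) The non-zero form $\tau$ on $B/[B,B]$ has parity $d$, which fixes the type of $B$. By (i), $\chi$ is a multiple of $\tau(u)\tau(v)$ on $B$. Let $e\in B$ be a minimal even idempotent. If $p=1$, then $eBe=\mathbb Ce$ and $\chi(e,e)=1$. If $p=0$, then $eBe=\mathbb Ce\oplus\mathbb C\epsilon$ with $\epsilon$ odd and $\epsilon^2=\nu e\neq0$, and $\chi(\epsilon,\epsilon)=2\nu$. Hence
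\begin{equation}\label{eq:hB}
\hbar_B=\tau(e)^{-2}\quad(p=1),\qquad \hbar_B=-2\nu\,\tau(\epsilon)^{-2}\quad(p=0).
\end{equation}

(iii) Consider the ideal $S=\{u: uJ=Ju=0\}$. Its image in $C/J$ has a unit, which is central in $C/J$ and lifts to an even idempotent $z\in S$. For $u\in C$, the element $zu(1-z)$ lies in $J$, so it is both killed and fixed by left multiplication by $z$. It therefore vanishes, as does $(1-z)uz$. Thus $z$ is central, and $zC$ is a semisimple direct factor since $zJ=0$. Now let $f\in C_{ij}$. Since $J_{ji}=0$ we have $\tau(fJ)=0$, and non-degeneracy gives $f\in S$. Hence $(1-z)f\in J_{ij}=0$.
\end{proof}

\begin{defn}
A Frobenius datum is \emph{concentrated} in a simple factor $B$ if $C_{ij}=B_{ij}$ for every arrow $i\to j$ of $\overline Q$. It is \emph{standard} if, in addition, $\hbar_B=\hbar$ and $\tau(e_i)=\tau(e_i^B)$ for all vertices $i$.
\end{defn}

\begin{rem}\label{rem:standard}
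For a standard datum, $\tO$, $\tD$ and $\varphi$ depend only on $B$, and they are exactly those of \cite[Thm.~5.11]{PP}. Indeed, for $p=1$ the trace on $B=\End(V)$ is $\mu\str$ with $\mu^{-2}=\hbar_B$. For $p=0$, the trace on $q(n)$ is determined by $\hbar_B$ up to the automorphism $\epsilon\mapsto-\epsilon$. If $\iota^2=\lambda$, then $(V,\iota)$ is a sum of copies of $\mathbb C^{1|1}$, where one finds an odd intertwiner with $\epsilon\cdot\epsilon=\lambda$ and $\tau(\epsilon)=2\lambda$. So \eqref{eq:hB} gives $\hbar_B=-1/(2\lambda)$.
\end{rem}

\section{The Defect of the Trace Map}\label{sec:defect}

The \emph{defect} of a closed path $A$ is $F(A):=\tD\varphi(\sigma A)-\varphi(\Delta_\hbar\,\sigma A)$. It is controlled by the form
\begin{equation}\label{eq:K}
K(u,v):=\chi(u,v)+(-1)^p\hbar\,\tau(u)\tau(v).
\end{equation}
Like $\chi$, this form vanishes on commutators in each argument and satisfies $K(v,u)=(-1)^{d+|u||v|}K(u,v)$. Both properties persist on $\tO\otimes C$.

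\begin{prop}\label{prop:defect}
The map $\varphi$ always preserves brackets, and it is a BV morphism if and only if $F=0$. Moreover,
\begin{equation}\label{eq:F}
F(A)=\sum_{\text{contractions}}\varepsilon(-1)^{|P|}K(P,R),\qquad K(P,R)=\chi(P,R)-\hbar\,\tau(P)\tau(R).
\end{equation}
\end{prop}

The proof uses two identities for dual bases.

\begin{lem}\label{lem:dual}
Fix an arrow $a\colon i\to j$ of $Q$, and let $U,U'\in\tO\otimes C$ be homogeneous. Then
\begin{align}
\sum_\alpha(-1)^{\alpha(|U|+p)}\tau(f_\alpha U)\,\tau(f^\alpha U')&=\tau(UU')&&\text{if }U\in\tO\otimes C_{ji},\label{eq:dual1}\\
\sum_\alpha(-1)^{(\alpha+d)(|U|+1)}\tau(f_\alpha Uf^\alpha U')&=\chi(U,U')&&\text{if }U\in\tO\otimes C_{jj},\ U'\in\tO\otimes C_{ii}.\label{eq:dual2}
\end{align}
\end{lem}
\begin{proof}
Write $U=\sum r_\alpha\otimes f^\alpha$, so that $|r_\alpha|=|U|+\alpha+d$. Then $\tau(f_\alpha U)=(-1)^{(\alpha+d)|r_\alpha|}r_\alpha$ and $\tau(UU')=\sum(-1)^{d|r_\alpha|}r_\alpha\tau(f^\alpha U')$, which gives \eqref{eq:dual1}.

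For $U=u$ and $U'=v$ in $C$, both sides of \eqref{eq:dual2} vanish unless $|u|=|v|$. In that case the left side is the supertrace of $T_{u,v}$ in the basis $f^\alpha$. Replacing $u,v$ by $r\otimes u,\,r'\otimes v$ multiplies both sides by $(-1)^{|u||r'|}rr'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
The Leibniz rule and cyclicity of $\tau$ give
\begin{equation}\label{eq:deriv}
\partial_{X^a_\alpha}\tau(A)=(-1)^{d\alpha}\tau(f_\alpha\,\partial_aA),\qquad
\partial_{Y^a_\alpha}\tau(A)=(-1)^{d(\alpha+1)}\tau(f^\alpha\,\partial_{\bar a}A).
\end{equation}
The bracket of $\tD$ is $\{G,H\}=\beta(G,H)+(-1)^{|G||H|}\beta(H,G)$, where
\[
\beta(G,H)=\sum_{a,\alpha}(-1)^{\alpha+(\alpha+1)|G|}\,\partial_{X^a_\alpha}G\;\partial_{Y^a_\alpha}H .
\]
Take $G=\tau(A)$ and $H=\tau(A')$, and insert \eqref{eq:deriv}. The total sign has exponent $|A|+\alpha(|A|+p)$, so \eqref{eq:dual1} gives $\beta(G,H)=\varphi(\mathsf b(A,A'))$. Thus $\varphi$ preserves brackets. A BV operator is determined by its bracket and its values on generators, so $\varphi$ is a BV morphism exactly when $F=0$.

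Next apply $(-1)^\alpha\partial_{Y^a_\alpha}$ to the first formula in \eqref{eq:deriv}. A contraction contributes
\[
\varepsilon\sum_\alpha(-1)^{\alpha+d\alpha+(\alpha+1)(d+|P|)}\tau(f_\alpha Pf^\alpha R).
\]
Since $d|P|=0$, the exponent equals $|P|+(\alpha+d)(|P|+1)$. By \eqref{eq:dual2}, the contribution is $\varepsilon(-1)^{|P|}\chi(P,R)$.

Finally, the extension of the form $(-1)^d\tau(u)\tau(v)$ takes the value $\tau(P)\tau(R)$ on $(P,R)$. This is clear for $p=1$. For $p=0$ only odd $u,v$ with odd coefficients contribute, and the Koszul sign is $-1$.
\end{proof}

By the symmetry of $K$, a contraction may be computed starting from either of its two arrows. Put $\langle c\rangle=1$ for $c\in Q_1$, and $\langle c\rangle=(-1)^d$ otherwise. Then, for any arrow $c$ of $\overline Q$,
\begin{equation}\label{eq:term}
\text{the contraction } A=\varepsilon\,cP\bar cR\ \text{ contributes }\ \varepsilon\langle c\rangle(-1)^{|P||\bar c|}K(P,R)\ \text{ to } F(A).
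\end{equation}

Standard data have $F=0$, which recovers \cite[Thm.~5.11]{PP}. Indeed, neither $\chi(P,R)$ nor $\tau(P)\tau(R)$ changes when $P$ and $R$ are multiplied by $1_B$, and $K$ vanishes on $B\times B$. Before looking for other solutions, we note that the choice of $\tD$ is no restriction.

\begin{prop}\label{prop:norepair}
Let $\Delta'$ be a BV operator on $\tO$ with the same bracket as $\tD$. If $\Delta'\varphi=\varphi\Delta_\hbar$, then $\tD\varphi=\varphi\Delta_\hbar$.
\end{prop}
\begin{proof}
The difference $\Delta'-\tD$ is a derivation, so it lowers polynomial degree by at most one. If $A$ has length $n$, then $F(A)=(\tD-\Delta')\tau(A)$ has no terms of degree below $n-1$. But $F(A)$ is homogeneous of degree $n-2$, so it vanishes.
\end{proof}

\section{The Classification}\label{sec:class}

\subsection{Reduction to connected quivers}
An edge between $i$ and $j$ is \emph{active} if $C_{ij}\neq0$. A vertex $i$ is \emph{silent} if $\tau(e_i)=0$ and no active edge meets $i$. An \emph{active component} is a connected component, with at least one edge, of the subquiver formed by the active edges. If $\Gamma$ is one and $e_\Gamma=\sum_{i\in\Gamma}e_i$, then $e_\Gamma Ce_\Gamma$ is a Frobenius datum on $\Gamma$.

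\begin{prop}\label{prop:reduction}
We have $F=0$ if and only if every inactive edge has a silent endpoint and the defect vanishes on every active component.
\end{prop}
\begin{proof}
A non-constant closed path made of active arrows lies in an active component, and its defect can be computed there. Now let $A$ contain an inactive arrow. A contraction contributes zero if $P$ or $R$ contains an inactive arrow, so only contractions of an inactive arrow $a\colon i\to j$ matter. Since $C_{ji}=0$, these contribute $\pm\hbar\,\tau(P)\tau(R)$. This vanishes if $i$ or $j$ is silent.

Suppose instead that neither is silent. Take $R=e_i$ if $\tau(e_i)\neq0$, and otherwise $R=b\bar b$ with $b$ an active arrow starting at $i$. Choose $P=e_j$ or $P=c\bar c$ in the same way. The arrows $b$ and $c$ cannot belong to the same edge, since that would give $C_{ij}\neq0$. So $\tau(P)$ and $\tau(R)$ are non-zero polynomials in disjoint sets of variables, and $F(aP\bar aR)\neq0$.
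\end{proof}

In the next three subsections, \emph{$Q$ is connected and all its edges are active}.

\subsection{Quivers with at least two edges}
A \emph{star} is a tree, with any orientation, in which one vertex $0$ lies on every edge. The other vertices are its \emph{leaves}.

\begin{prop}\label{prop:two}
Let $Q$ have at least two edges. Then $F=0$ if and only if the datum is standard, or $p=1$, $Q$ is a star, and the datum is concentrated in a simple factor $B$ with
\begin{equation}\label{eq:star}
\dim B_{00}=1,\qquad \tau(e_0)=\tau(e_0^B),\qquad \hbar\,\tau(e_j)=\hbar_B\,\tau(e_j^B)\ \text{ for every leaf }j.
\end{equation}
\end{prop}

Necessity will follow from necklaces of lengths four and six. For an arrow $c\colon i\to j$ of $\overline Q$, let $I_c=C_{ij}C_{ji}$. This is a non-zero ideal of $C_{ii}$.

\begin{lem}\label{lem:test}
Suppose that $F=0$. Let $b$ and $c$ be arrows of $\overline Q$ that start at $i$ and belong to different edges. Then, for all $u\in I_c$ and $v\in I_b$,
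\begin{equation}\label{eq:test}
K(e_{t(c)},v)=0,\qquad K(u,v)=K(e_i,uv).
\end{equation}
\end{lem}
\begin{proof}
Put $x=c\bar c$, $y=b\bar b$ and $j=t(c)$. Contractions of different edges have different multidegrees in the coordinates, so the contractions of $c$ sum to zero on their own. For $A=xy$ this says $K(e_j,y)=0$. Comparing coefficients gives the first identity.

For $A=xxy$, which equals $xyx$ in $\mathscr A$, there are four contractions of $c$. By \eqref{eq:term},
\[
K(e_j,xy)+K(e_j,yx)+(-1)^{|\bar c|}K(\bar cc,y)+K(\bar cyc,e_i)=0 .
\]
The first two terms vanish by the first identity, as $I_b$ is an ideal. Modulo commutators we have $\bar cc\equiv x$ and $\bar cyc\equiv(-1)^{|c|}xy$. By the symmetry of $K$, the last term is therefore $-(-1)^{|\bar c|}K(e_i,xy)$. So $K(x,y)=K(e_i,xy)$. This identity is linear in each of the four independent elements $M_c,M_{\bar c},M_b,M_{\bar b}$, and its coefficients give the second identity.
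\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Assume $F=0$. Call a vertex \emph{branching} if it lies on two different edges. Every edge has a branching endpoint.
\smallskip

\emph{Step 1: the radical does not meet the edges.} Let $b,c$ be as in Lemma \ref{lem:test}, and let $j=t(c)$. If $u$ or $v$ lies in $J$, the $\chi$-terms in the second identity of \eqref{eq:test} vanish, and we are left with
\begin{equation}\label{eq:rad}
\tau(u)\tau(v)=\tau(e_i)\tau(uv).
\end{equation}
Suppose $I_c\cap J\neq0$, and let $N$ be the last non-zero ideal in the sequence $(I_c\cap J)J_{ii}^{\,n}$, $n\geq0$. Choose $u\in N$ with $\tau(u)\neq0$. Since $uJ_{ii}=0$, equation \eqref{eq:rad} shows that $\tau$ vanishes on the ideal $I_b\cap J$, so this ideal is zero. For every $v\in I_b$ we then have $uv\in I_b\cap J=0$, and \eqref{eq:rad} gives $\tau(I_b)=0$. This is impossible.

Hence $I_c\cap J=0$. It follows that $J_{ij}C_{ji}=C_{ij}J_{ji}=0$, and so $J_{ij}=J_{ji}=0$. By Lemma \ref{lem:structure}(iii), both $C_{ij}$ and $C_{ji}$ lie in the product of the simple factors.
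\smallskip

\emph{Step 2: only one factor occurs.} Let $B,B'$ be simple factors with $B_{i,t(c)}\neq0$ and $B'_{i,t(b)}\neq0$. There are $u\in I_c\cap B$ and $v\in I_b\cap B'$ with non-zero traces. If $B\neq B'$, then $uv=0$ and $\chi(u,v)=0$, so $K(u,v)\neq0=K(e_i,uv)$. This contradicts \eqref{eq:test}. Thus adjacent edges see one and the same factor. As $Q$ is connected, the datum is concentrated in a single $B$. Since $B_{ii}$ is simple, $I_c=B_{ii}$ for every arrow $c$ starting at $i$.
\smallskip

\emph{Step 3: the constants.} For $u,v\in B$ we have $K(u,v)=\gamma\,\tau(u)\tau(v)$ and $K(e_j,v)=\kappa_j\tau(v)$, where
\[
\gamma=(-1)^p(\hbar-\hbar_B),\qquad \kappa_j=(-1)^p\big(\hbar\,\tau(e_j)-\hbar_B\,\tau(e_j^B)\big).
\]
So \eqref{eq:test} says the following for every branching vertex $i$:
\begin{equation}\label{eq:const}
\kappa_j=0\ \text{ for every arrow }i\to j\text{ of }\overline Q,\qquad \gamma\,\tau(u)\tau(v)=\kappa_i\,\tau(uv)\ \text{ for all }u,v\in B_{ii}.
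\end{equation}
If $\gamma=0$, all the $\kappa_j$ vanish and the datum is standard.

Let $\gamma\neq0$. Then $\kappa_i\neq0$ at every branching vertex. This forces $p=1$, because an odd trace vanishes on even idempotents. It also shows that no arrow, loops included, joins a branching vertex to a branching vertex. Hence $Q$ is a star. The non-degenerate form $\tau(uv)$ on $B_{00}$ has rank one, so $\dim B_{00}=1$. Taking $u=v=e_0^B$ in \eqref{eq:const} gives $\kappa_0=\gamma\,\tau(e_0^B)$, that is, $\tau(e_0)=\tau(e_0^B)$. We have obtained \eqref{eq:star}.
\smallskip

\emph{Step 4: sufficiency of \eqref{eq:star}.} Put $e=e_0^B$. For a closed path $R$ at the centre, define $m_R\in\tO$ by $1_BM_R=m_R\otimes e$; this is multiplicative in $R$. Write each contraction as $A=\varepsilon\,cP\bar cR$, with $c$ going from the centre to a leaf $j$. Since $C_{j0}=B_{j0}$ and $\tau(e_0)=\tau(e)$, we have $K(P,R)=K(P,1_BR)$. If $P=e_j$, this vanishes because $\kappa_j=0$.

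Otherwise $P=\bar cP'c$, and $A=\varepsilon\,xP'xR$ with $x=c\bar c$. As $P\equiv(-1)^{|c||P'|}xP'$ modulo commutators, the contribution is
\[
\varepsilon\langle c\rangle(-1)^{|\bar c|+|P'|}K(e,e)\,m_xm_{P'}m_R .
\]
Exchanging the two displayed copies of $x$ defines a fixed-point-free involution on these contractions. The partner comes from $A=\varepsilon(-1)^{(1+|P'|)(1+|R|)}xRxP'$. Since $m_Rm_{P'}=(-1)^{|P'||R|}m_{P'}m_R$, it contributes the same term with the opposite sign.
\end{proof}

\subsection{The quiver with one edge and two vertices}
\begin{prop}\label{prop:edge}
Let $Q$ be the quiver $a\colon1\to2$. Then $F=0$ if and only if
\begin{equation}\label{eq:edge}
\sdim C_{21}=\hbar\,\tau(e_1)\tau(e_2)\quad\text{and, when }p=0,\quad \chi(e_1,u)=\chi(e_2,u)\ \text{ for all }u\in C_{12}C_{21}.
\end{equation}
\end{prop}
\begin{proof}
The non-constant necklaces are the powers of $x=a\bar a$; their cobrackets appear in \cite[Sec.~6]{PP}. We have $F(x)=K(e_2,e_1)$, which gives the first condition. If $k>1$, and $k$ is odd in case $p=1$, then
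\[
F(x^k)=k\sum_{m+n=k-1}(-1)^{pm}K\big((\bar aa)^m,x^n\big),
\]
where $(\bar aa)^0=e_2$ and $x^0=e_1$. For $p=1$, positive even powers of $x$ are commutators, and the terms with $m,n$ odd cancel by symmetry. So there is no further condition. For $p=0$, the terms with $m,n>0$ cancel by antisymmetry, leaving $F(x^k)=k\,\chi(e_2-e_1,x^{k-1})$. The case $k=2$ is the second condition, and it implies the other cases.
\end{proof}

\subsection{The quiver with one loop}
Write $x=M_a$ and $y=M_{\bar a}$. The element $x$ is a generic even element of $\tO\otimes C$, and so is $y$ when $p=0$. Thus an identity in these elements remains true after substituting even elements of $\Lambda\otimes C$, for any supercommutative algebra $\Lambda$.

\begin{prop}\label{prop:loop}
Let $Q$ be a single loop. Then $F=0$ if and only if $C$ is simple with $\hbar_C=\hbar$, or $p=0$ and $[C,[C,C]]=0$.
\end{prop}

For $p=0$ we need two preliminary results. The first concerns the odd quartic function $\Omega:=\tau([x,y]^2)$.

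\begin{lem}\label{lem:Omega}
Let $p=0$. If $\tau(x)\,\Omega=0$, then $[C,[C,C]]=0$.
\end{lem}
\begin{proof}
The function $\Omega$ is unchanged by $x\leftrightarrow y$, by $y\mapsto y+x^2$, and by adding a scalar to $x$. The first two substitutions give $\tau(y)\Omega=0$, and then $\tau(x^2)\Omega=0$.

Choose a basis $g_1=1,g_2,\dots,g_n$ of the even part of $C$, let $g^k$ be the dual basis of the odd part, and write $x=\sum_k(s_k\otimes g_k+\xi_k\otimes g^k)$. Then
\[
\tau(x)=-\xi_1,\qquad \tau(x^2)=-2\sum_ks_k\xi_k .
\]
Hence $\Omega=\xi_1\ell$, where $\ell$ is linear in the $s_k,\xi_k$ with $k\geq2$, with coefficients depending on $y$. The coefficient of $s_k^2\xi_1\xi_k$ in $\tau(x^2)\Omega$ is $\pm2$ times the coefficient of $s_k$ in $\ell$. So $\Omega$ involves no even coordinate of $x$ and, by symmetry, none of $y$. A quartic in odd variables is even, while $\Omega$ is odd. Therefore $\Omega=0$.

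Polarizing in $x$ gives $\tau(x'[y,[x,y]])=0$ for a third generic even element $x'$, so $[y,[y,x]]=0$. Consequently $[x,[y,x']]$ is alternating in its three arguments. The Jacobi identity becomes $3[x,[y,x']]=0$, and comparing coefficients proves the claim.
\end{proof}

\begin{lem}\label{lem:ab}
Let $A$ be a cyclic word in two even letters $x,y$. For $k,l\in\{x,y\}$, let $S_{kl}\in\mathbb C[x,y]^{\otimes2}$ be the sum of the abelianizations of $P\otimes R$ over all pairs of distinct positions that give a rotation $A=kPlR$. Then $S_{xy}=S_{yx}$.
\end{lem}
\begin{proof}
Put $D_l=l\otimes1-1\otimes l$. Fix an occurrence of $x$ and write $A=xl_1\cdots l_n$. The sum $\sum_mD_{l_m}(l_1\cdots l_{m-1}\otimes l_{m+1}\cdots l_n)$ telescopes to $l_1\cdots l_n\otimes1-1\otimes l_1\cdots l_n$. Summing over the occurrences of $x$, we get
\[
D_xS_{xx}+D_yS_{xy}=\partial_xA\otimes1-1\otimes\partial_xA .
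\]
The flip of the tensor factors negates $D_x$, $D_y$ and the right side. It fixes $S_{xx}$ and sends $S_{xy}$ to $S_{yx}$. Hence $D_y(S_{xy}-S_{yx})=0$, and $\mathbb C[x,y]^{\otimes 2}$ is a domain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loop}]
Let $p=1$ and $F=0$. We have $F(x^2y)=2K(1,x)$ and $F(x^3y)=2K(1,x^2)+K(x,x)$. Thus $K(1,-)=0$ and $K(x,x)=0$, and polarization gives $K=0$. By Lemma \ref{lem:structure}(i), $\tau$ vanishes on $J$, so $J=0$. Two distinct simple factors would not be $K$-orthogonal. Hence $C$ is simple, and $\hbar_C=\hbar$.
\smallskip

Let $p=0$, so that $K$ is antisymmetric on paths. We compute $F(x^nyxy^2)$ from \eqref{eq:term}, starting each contraction at $y$. The rotations $y\cdot xy^2x^n$, $\;y\cdot yx^nyx$ and $y\cdot x^nyxy$ contribute the negatives of
\begin{gather*}
K(1,x^ny^2)+\sum_{k=0}^{n-1}K(x^{n-k}y^2,x^k),\qquad
K(x^ny^2,1)+\sum_{k=0}^{n-1}K(x^ky,x^{n-k}y),\\
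K(x^ny,y)+\sum_{k=0}^{n-1}K(x^k,x^{n-1-k}yxy),
\end{gather*}
respectively. The two isolated terms involving $1$ cancel, and $\sum_{k=0}^nK(x^ky,x^{n-k}y)=0$. Therefore
\[
F(x^nyxy^2)=-\sum_{k=0}^{n-1}K(x^k,w_{n-1-k}),\qquad w_m:=x^myxy-x^{m+1}y^2 .
\]
Modulo commutators, $w_0\equiv0$ and $2w_1\equiv[x,y]^2$.

Assume $F=0$. The case $n=2$ gives $K(1,w_1)=0$. Substituting $x+sx^2$ for $x$ and taking the term linear in $s$ gives $K(1,w_2)=0$. The case $n=3$ now gives $K(x,w_1)=0$, that is,
\begin{equation}\label{eq:seven}
\chi(x,[x,y]^2)=\hbar\,\tau(x)\,\Omega .
\end{equation}
Suppose that $C$ is not simple with $\hbar_C=\hbar$. We claim that $\tau(x)\Omega=0$, so that Lemma \ref{lem:Omega} applies. There are three cases.
\begin{itemize}
\item $C$ is simple and $\hbar_C\neq\hbar$. Then \eqref{eq:seven} reads $(\hbar_C-\hbar)\tau(x)\Omega=0$.
\item $C$ is a product of at least two simple factors. Write $\Omega=\sum_B\Omega_B$ accordingly. For $B'\neq B$, the part of \eqref{eq:seven} that is linear in the coordinates of $B'$ and quartic in those of $B$ is $\tau(1_{B'}x)\,\Omega_B=0$. Hence every $\Omega_B$ vanishes.
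\item $J\neq0$. Choose an odd $z\in J$ with $\tau(z)\neq0$, and let $D$ be the constant odd vector field with $Dx=z$ and $Dy=0$. It kills the left side of \eqref{eq:seven}, by Lemma \ref{lem:structure}(i). So $\tau(z)\Omega+\tau(x)D\Omega=0$. Multiplying by the odd function $\tau(x)$ proves the claim.
\end{itemize}

Conversely, let $p=0$ and $[C,[C,C]]=0$. Then $\zeta=[x,y]$ is central in $\tO\otimes C$. For $k\geq1$,
\[
\zeta^kx^my^n=\tfrac1{n+1}\,[x,\zeta^{k-1}x^my^{n+1}].
\]
Thus, modulo commutators, the letters of any word in $x,y$ can be reordered freely. So $K(P,R)$ depends only on the abelianizations of $P$ and $R$, and defines a linear map $\overline K$ on $\mathbb C[x,y]^{\otimes2}$. By \eqref{eq:term}, $F(A)=\overline K(S_{xy})=-\overline K(S_{yx})$. Lemma \ref{lem:ab} gives $F(A)=0$.
\end{proof}

\subsection{The main theorem}
Propositions \ref{prop:defect}, \ref{prop:reduction}, \ref{prop:two}, \ref{prop:edge} and \ref{prop:loop} together give the classification.

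\begin{thm}\label{thm:main}
Let $Q$ be any quiver, let $p\in\mathbb Z_2$ and $\hbar\in\mathbb C^\times$, and fix a Frobenius datum on $Q$. The trace map $\varphi\colon(\mathscr B,\Delta_\hbar)\to(\tO,\tD)$ is a BV morphism if and only if every inactive edge has a silent endpoint and, for every active component $\Gamma$, the datum $C_\Gamma=e_\Gamma Ce_\Gamma$ satisfies one of the following.
\begin{enumerate}[(i)]
\item It is standard.
\item $\Gamma$ is one edge joining two vertices, and \eqref{eq:edge} holds.
\item $p=0$, $\Gamma$ is one loop, and $[C_\Gamma,[C_\Gamma,C_\Gamma]]=0$.
\item $p=1$, $\Gamma$ is a star with at least two edges, and the datum is concentrated in a simple factor that satisfies \eqref{eq:star}.
\end{enumerate}
\end{thm}

\section{Examples}\label{sec:examples}

We return to the twisted traces of Remark \ref{rem:PP}, with $\iota^2=\lambda\in\mathbb C^\times$. For $p=0$ the algebra $C$ is $q(n)$, with $\hbar_C=-1/(2\lambda)$. For $p=1$ its simple factors correspond to the two eigenspaces $V_\pm$ of $\iota$. Their traces are $\pm\sqrt\lambda\,\str$, and $\hbar_B=1/\lambda$ for both. We write $A_2$ for the quiver $1\to2$.

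\begin{cor}\label{cor:iota}
Let $Q$ be connected with at least one edge, and suppose that every edge is active.
\begin{enumerate}[(i)]
\item For $p=0$, the map $\varphi$ is a BV morphism if and only if $\lambda=-1/(2\hbar)$, or $Q=A_2$, or $Q$ is one loop and $\dim V=1|1$.
\item For $p=1$, $\lambda=1/\hbar$ and $Q\neq A_2$, the map $\varphi$ is a BV morphism if and only if one of the two eigenspaces, say $V_-$, has superdimension zero at every vertex and vanishes at some endpoint of every edge. In that case $\varphi$ is the trace map of $V_+$, on which $\iota$ is scalar.
\item For $p=1$ and $\lambda\neq1/\hbar$, the map $\varphi$ can be a BV morphism only if $Q$ is $A_2$ or a star.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), we have $\sdim C_{ij}=0$ and $\chi(e_i,-)=0$, so \eqref{eq:edge} holds. Also, $[C,[C,C]]$ vanishes for $C=q(n)$ exactly when $n=1$. For (ii), condition \eqref{eq:star} with $\hbar_B=\hbar$ implies that the datum is standard, and the stated condition spells out what standard means. In (iii) no datum is standard.
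\end{proof}

We can now say exactly when the expectation in \cite[Sec.~6]{PP} holds.

\begin{cor}\label{cor:scalar}
Let $p=1$, and let $Q$ be connected with at least one edge. If every vertex carries a loop, then a Frobenius datum with all $e_i\neq0$ gives a BV morphism if and only if $C=\End(V)$ and $\tau=\pm\hbar^{-1/2}\str$. In particular, $\iota$ must be scalar. If some vertex carries no loop, there is a non-scalar $\iota$ with $\iota^2=1/\hbar$ and all $V_i\neq0$ for which $\varphi$ is a BV morphism.
\end{cor}
\begin{proof}
In the first case no vertex is silent, so a BV morphism has all edges active. Theorem \ref{thm:main} shows that the datum is standard. Because of the loops, $C_{ii}=B_{ii}$ for all $i$, so $C=B$. In the second case, take $V_+=\mathbb C$ at every vertex, $V_-=\mathbb C^{1|1}$ at one vertex without loops, and $V_-=0$ elsewhere. This datum is standard.
\end{proof}

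Each exceptional family in Theorem \ref{thm:main} contains non-standard data.
\begin{itemize}
\item For $Q=A_2$, $p=1$ and $\lambda=1/\hbar$, condition \eqref{eq:edge} is $\sdim V_{1,+}\sdim V_{2,-}+\sdim V_{1,-}\sdim V_{2,+}=0$, as found in \cite[Sec.~6]{PP}.
\item For one loop and $p=0$, let $\iota^2$ have distinct non-zero eigenvalues, each of multiplicity $1|1$. Then $C=q(1)^n$, and $\varphi$ is a BV morphism for every $\hbar$. So is the trace map of any supercommutative $C$, such as the cohomology ring of a closed oriented manifold of odd dimension.
\item For a star and $p=1$, put $\mathbb C^{1|0}$ at the centre and non-zero spaces of superdimension zero at the leaves. Then every scalar $\iota\neq0$ gives a BV morphism, for every $\hbar$.
\end{itemize}

\appendix
\section{\texorpdfstring{$\mathbb Z$}{Z}-graded Trace Maps}\label{app:Z}

Let $p\in\mathbb Z$ be the degree of the doubled arrows. As observed in \cite[App.~A]{PP}, the operator $\Delta_\hbar$ has degree $1$ once $\hbar$ is a variable of degree $2p+2$. The difficulty is that an invertible $\iota$ of degree $-p-1$ makes the spaces $V_i$ periodic, hence infinite-dimensional. For $p=-1$ both degrees are zero and there is no difficulty, so we assume $p\neq-1$.

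Let $\Bbbk=\mathbb C[t^{\pm1}]$, where either $t=\hbar$, or $p$ is odd and $t=\hbar^{1/2}$. A \emph{graded datum over $\Bbbk$} is a $\mathbb Z$-graded $\Bbbk$-algebra $C$ of finite rank, with idempotents $e_i$ of degree $0$ and a non-degenerate $\Bbbk$-linear trace of degree $-p-1$. Graded $\Bbbk$-modules are free, so homogeneous dual bases exist. We use \eqref{eq:Delta} over $\Bbbk$, with $|X_\alpha^a|=-|f_\alpha|$ and $|Y_\alpha^a|=|f_\alpha|-1$. Then $\tD$ has degree $1$, and $\varphi\colon\mathscr B\otimes\Bbbk\to\tO$ has degree $0$.

\begin{thm}\label{thm:Z}
\leavevmode
\begin{enumerate}[(i)]
\item A graded datum gives a BV morphism if and only if its specialization at $t=1$ satisfies the conditions of Theorem \ref{thm:main} with $\hbar=1$.
\item Let $V^0=\bigoplus_iV^0_i$ be a non-zero finite-dimensional $\mathbb Z$-graded space. On every quiver, the following data give $\mathbb Z$-graded BV morphisms. For $p$ odd, take $t=\hbar^{1/2}$, $C=\End(V^0)\otimes\Bbbk$ and $\tau=\hbar^{-1/2}\str$. For $p$ even, take $t=\hbar$ and
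\[
C=\End(V^0)\otimes(\Bbbk\oplus\Bbbk\epsilon),\qquad |\epsilon|=p+1,\qquad\epsilon^2=-\hbar/2,\qquad\tau(f\otimes1)=0,\qquad\tau(f\otimes\epsilon)=\str f .
\]
\item Let $p$ be odd, and let $Q\neq A_2$ be connected with at least one edge. No graded datum over $\mathbb C[\hbar^{\pm1}]$ with all edges active gives a BV morphism.
\end{enumerate}
\end{thm}
\begin{proof}
Since $t$ has non-zero degree, a homogeneous element of $\tO$ vanishes if and only if it vanishes at $t=1$. This proves (i). The specializations of the data in (ii) are simple, with $\hbar_C=1$ by \eqref{eq:hB}, so they are standard.

For (iii), the specialization is graded by $\mathbb Z/(2p+2)$. Let $\omega$ be a primitive root of unity of order $|2p+2|$, and let $\theta$ be the automorphism acting by $\omega^n$ in degree $n$. Then $\theta^{p+1}$ is the parity automorphism, and $\tau\circ\theta=-\tau$.

Suppose that $\varphi$ is a BV morphism. By Theorem \ref{thm:main}, the specialization is concentrated in a simple factor $B=\End(V)$. This factor is the ideal generated by the spaces $C_{ij}$ on the edges, so $\theta$ preserves it. On $B$, the automorphism $\theta$ is conjugation by an invertible linear map $g$. The parity operator of $V$ is then a multiple of $g^{p+1}$, so it commutes with $g$. Hence $\theta$ preserves the supertrace on $B$, which contradicts $\tau\circ\theta=-\tau$.
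\end{proof}

In (ii), the periodic space $V$ is $V^0\otimes\Bbbk$ or $V^0\otimes(\Bbbk\oplus\Bbbk\epsilon)$, and the trace is taken over the single period $V^0$. This carries out the renormalization proposed in \cite[App.~A]{PP}.

\begin{thebibliography}{99}
\bibitem{ANPS} A.~Alekseev, F.~Naef, J.~Pulmann and P.~\v Severa, \emph{Batalin--Vilkovisky structures on moduli spaces of flat connections}, arXiv:2210.08944.
\bibitem{Bar} S.~Barannikov, \emph{Matrix De Rham complex and quantum A-infinity algebras}, Lett. Math. Phys. \textbf{104} (2014).
\bibitem{BLB} R.~Bocklandt and L.~Le Bruyn, \emph{Necklace Lie algebras and noncommutative symplectic geometry}, Math. Z. \textbf{240} (2002).
\bibitem{GGHZ} G.~Ginot, O.~Gwilliam, A.~Hamilton and M.~Zeinalian, \emph{Large $N$ phenomena and quantization of the Loday--Quillen--Tsygan theorem}, arXiv:2108.12109.
\bibitem{Gin} V.~Ginzburg, \emph{Non-commutative symplectic geometry, quiver varieties, and operads}, Math. Res. Lett. \textbf{8} (2001).
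\bibitem{GS} V.~Ginzburg and T.~Schedler, \emph{Differential operators and BV structures in noncommutative geometry}, arXiv:0710.3392.
\bibitem{Ham} A.~Hamilton, \emph{Classes on the moduli space of Riemann surfaces through a noncommutative Batalin--Vilkovisky formalism}, arXiv:1104.4372.
\bibitem{Higman} D.~G.~Higman, \emph{On orders in separable algebras}, Canad. J. Math. \textbf{7} (1955).
\bibitem{Ionov} A.~Ionov, \emph{Supersymmetric semisimple Cardy--Frobenius algebras}, arXiv:1504.07930.
\bibitem{Joz} T.~J\'ozefiak, \emph{Semisimple superalgebras}, in: Algebra, Some Current Trends, Lecture Notes in Math. \textbf{1352}, Springer, 1988.
\bibitem{Perry} N.~Perry, \emph{Quartic BV structures in supercategories and modified necklace Lie bialgebras}, arXiv:2509.07975.
\bibitem{PP} N.~Perry and J.~Pulmann, \emph{Graded necklace Lie bialgebras and Batalin--Vilkovisky formalism}, arXiv:2406.15266.
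\bibitem{Schedler} T.~Schedler, \emph{A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver}, Int. Math. Res. Not. (2005), arXiv:math/0406200.
\end{thebibliography}

\end{document}
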